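\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}

\newcommand{\A}{\mathsf{A}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\R}{\mathsf{R}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Rev}{\mathsf{Rev}}
\newcommand{\opt}{\mathsf{ESP}^{\star}}
\newcommand{\lpopt}{\mathsf{LP}^{\star}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rv}{\mathbf{r}}
\newcommand{\rr}{\hat{\mathbf{r}}}
\newcommand{\rout}{\mathbf{r}^{\mathrm{out}}}
\newcommand{\zero}{\mathbf{0}}

\title{A Simple $11/16$-Approximation for\\ Personalized Reserve Prices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given the bids of $n$ buyers in a collection of eager second price auctions, we want one reserve price per buyer that maximizes the total revenue. Derakhshan, Golrezaei, and Paes Leme proved that this problem has a polynomial time $0.684$-approximation. Their proof solves a non-linear program through its KKT conditions and ends with a numerical verification. We give a short, elementary proof of their theorem, with the slightly better factor $11/16=0.6875$. Our algorithm samples reserves from a linear program and then resets each of them to zero with probability $1/4$. Thanks to the reset, a single application of Maclaurin's inequality replaces the non-linear program.
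\end{abstract}

\section{Introduction}

In an \emph{eager second price auction}, each buyer faces a personal reserve price. The seller discards the bids that miss their reserves and runs a second price auction on the rest. A high reserve can raise the payment of its own buyer, but it can also remove the bid that would have set another buyer's price. We consider the data-driven form of this trade-off: the input is a table of past bids, with no distributional assumption, and we look for the reserves that earn the most on that table.

\medskip\noindent\textbf{Prior Work and Our Results:}
Paes Leme, P\'al, and Vassilvitskii \cite{PPV16} showed that the problem is NP-hard. Roughgarden and Wang \cite{RW16} showed that it is APX-hard and gave a greedy $1/2$-approximation. The main theorem of Derakhshan, Golrezaei, and Paes Leme \cite{DGP} is a randomized algorithm with factor
\[
\bigl(1+2(\sqrt2-1)e^{\sqrt2-2}\bigr)^{-1}\approx 0.6844 .
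\]
We are not aware of a later improvement or of another proof. We reprove this theorem from first principles, with the factor $11/16=0.6875$.

\medskip\noindent\textbf{Our Techniques:}
The algorithm of \cite{DGP} solves an LP over \emph{profiles}, which record two buyers and their reserves. It samples the reserves independently from the LP solution and compares the result with the all-zero vector. The hard part is to bound the probability that an auction earns less than a threshold $t$. For this, \cite{DGP} split the profiles into three families, prove a product inequality that decouples two types of variables, and arrive at a non-linear program in $n$ variables. The KKT conditions leave two families of candidate optima, which are bounded separately, in part numerically.

We avoid all of these steps by changing the rounding: each buyer's reserve is independently \emph{reset to zero with probability $1/4$}. Suppose that $k$ buyers bid at least $t$. The probability of earning less than $t$ is at most an elementary symmetric polynomial in $k+1$ numbers, and the sum of these numbers is bounded by one linear constraint. By Maclaurin's inequality we may take the numbers to be equal. Without the reset, the resulting bound grows linearly in $k$ and is useless. With the reset, it gains a factor $(3/4)^k$, and one estimate covers every $k\ge2$. Since the analysis needs only that linear constraint, we also drop the profiles from the LP.

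\subsection{Other Related Work}

Several ingredients come from \cite{DGP}: an LP that gives each buyer a distribution over reserves, independent sampling, the description of the event that an auction earns at least $t$, and the charging of the loss at each threshold to the all-zero vector. That vector is already a candidate solution in \cite{RW16}. We prove everything that we use.

The shape of our argument follows the MAX SAT analysis of Goemans and Williamson \cite{GW94}. They have one LP variable per clause, round with a function (for instance, an affine one) of the LP solution, apply the arithmetic--geometric mean inequality, and use concavity to reduce to two endpoints. What is new here is the choice of relaxation, the use of the reset for reserve prices, and the reduction to a symmetric polynomial.

Derakhshan, Pennock, and Slivkins \cite{DPS21} obtain a $0.63$-approximation for the multi-unit version of the problem. They too modify the LP distributions before sampling, by conditioning on their lower or upper parts, and their analysis again goes through a non-linear program. We treat only single-item auctions.

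\medskip
Section~\ref{sec:pre} defines the problem and Section~\ref{sec:results} states the theorem. The proof occupies Section~\ref{sec:lp} (the LP) and Section~\ref{sec:rounding} (the rounding). Section~\ref{sec:conclusion} closes with two remarks.

\section{Preliminaries and Problem Statement}\label{sec:pre}

The input consists of a set $\A$ of auctions, a set $\B$ of $n$ buyers, and a rational bid $\beta_{a,b}\ge0$ for each $a\in\A$ and $b\in\B$. Under reserves $\rv=(r_b)_{b\in\B}$, buyer $b$ \emph{clears} in auction $a$ if $\beta_{a,b}\ge r_b$. If nobody clears, the revenue $\Rev_a(\rv)$ is zero. Otherwise a clearing buyer with the highest bid wins, with ties broken arbitrarily. In that case $\Rev_a(\rv)$ is the larger of the winner's reserve and the highest bid of another clearing buyer (taken to be zero if there is none). In particular, the winner never pays more than her bid. The goal is to approximate
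\[
\opt=\max_{\rv}\Rev(\rv),\qquad\text{where}\quad \Rev(\rv)=\sum_{a\in\A}\Rev_a(\rv).
\]

Let $\T$ be the set of distinct positive bids and let $\R=\T\cup\{0,\infty\}$. Rounding every reserve up to the nearest element of $\R$ does not change who clears and lowers no payment. We therefore consider only $\rv\in\R^n$.

\section{Results and Techniques}\label{sec:results}

\begin{theorem}[Main Theorem]\label{thm:main}
There is a randomized polynomial time algorithm whose output $\rout$ satisfies, on every data-set of bids,
\[
\E[\Rev(\rout)]\ \ge\ \frac{11}{16}\,\opt .
\]
\end{theorem}

We write the revenue as a weighted count of \emph{tests} of the form ``does auction $a$ earn at least $t$?'' The LP passes each test to some fractional extent $y$. We show that the rounding passes it with probability at least $\frac34y$, except for an additive loss of $\frac1{11}$ on tests that zero reserves pass. The better of the two solutions then has factor $\frac34/(1+\frac1{11})=\frac{11}{16}$.

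\section{Linear Program}\label{sec:lp}

\begin{definition}[Tests]
A \emph{test} is a pair $(a,t)\in\A\times\T$ for which the set $\B_{a,t}=\{b:\beta_{a,b}\ge t\}$ is nonempty. Its \emph{size} is $|\B_{a,t}|$. A vector $\rv$ \emph{passes} the test if $\Rev_a(\rv)\ge t$, and \emph{fails} it otherwise. A buyer $b\in\B_{a,t}$ is \emph{out} if $r_b>\beta_{a,b}$ and \emph{low} if $r_b<t$. No buyer is both.
\end{definition}

For $t\in\T$, let $w_t$ be the gap between $t$ and the next smaller element of $\T\cup\{0\}$. If $\rv\in\R^n$, then each $\Rev_a(\rv)$ lies in $\T\cup\{0\}$ and is at most the highest bid in $a$. Hence, by telescoping,
\begin{equation}\label{eq:layers}
\Rev(\rv)=\sum_{\text{tests }(a,t)} w_t\cdot\mathbf 1[\rv\text{ passes }(a,t)] .
\end{equation}

\begin{lemma}[Failed Tests]\label{lem:fail}
A vector $\rv$ fails $(a,t)$ if and only if either all buyers of $\B_{a,t}$ are out, or one of them is low and all the others are out.
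\end{lemma}

\begin{proof}
If no buyer of $\B_{a,t}$ clears, then any winner bids, and so pays, less than $t$. If two of them clear, the price is at least $t$. If exactly one clears, then she wins and all other cleared bids are below $t$, so she pays less than $t$ exactly when she is low.
\end{proof}

The LP has a variable $q_{b,r}$ for the probability that buyer $b$ gets reserve $r\in\R$, and a variable $y_{a,t}$ for each test. For $b\in\B_{a,t}$, we abbreviate the probabilities of being out and of being low by
\[
o^{a,t}_b=\sum_{r>\beta_{a,b}}q_{b,r},\qquad\qquad \ell^{a,t}_b=\sum_{r<t}q_{b,r}.
\]
The following program has polynomial size. We denote its value by $\lpopt$.
\begin{align}
\max_{q\ge0,\ 0\le y\le1}\quad &\sum_{\text{tests }(a,t)} w_t\,y_{a,t} \tag{\textsf{Test-LP}}\label{LP}\\
\text{s.t.}\quad & \ell^{a,t}_j+\sum_{b\in\B_{a,t}}o^{a,t}_b\ \le\ |\B_{a,t}|-y_{a,t} &&\text{for all tests $(a,t)$ and $j\in\B_{a,t}$,}\label{eq:key}\\
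&\sum_{r\in\R}q_{b,r}=1 &&\text{for all $b\in\B$.}\notag
\end{align}

\begin{lemma}[Relaxation]\label{lem:relax}
$\opt\le\lpopt$.
\end{lemma}

\begin{proof}
Given $\rv\in\R^n$, put $q_{b,r_b}=1$ for every $b$, and let $y_{a,t}$ indicate whether $\rv$ passes $(a,t)$. The left side of \eqref{eq:key} counts the buyers who are out, together with $j$ if $j$ is low. This integer is at most $|\B_{a,t}|$. If it equals $|\B_{a,t}|$, then $y_{a,t}=0$ by Lemma~\ref{lem:fail}. So $(q,y)$ is feasible, and its value is $\Rev(\rv)$ by \eqref{eq:layers}.
\end{proof}

\section{The Round-and-Reset Algorithm}\label{sec:rounding}

\begin{center}
\fbox{\begin{minipage}{0.9\textwidth}
\vspace{0.5em}
\textbf{Round-and-Reset Algorithm:}
\begin{enumerate}
\item Compute an optimal solution $(q,y)$ of \eqref{LP}.
\item Independently for each buyer $b$, choose $\hat r_b=r$ with probability $q_{b,r}$, and then, with probability $1/4$, reset $\hat r_b$ to $0$.
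\item Let $\rout$ be whichever of $\rr$ and the all-zero vector $\zero$ has the larger revenue.
\end{enumerate}
\vspace{0.1em}
\end{minipage}}
\end{center}

The algorithm runs in polynomial time. Its guarantee follows from a statement about a single test.

\begin{lemma}[One Test]\label{lem:test}
For every test $(a,t)$ of size $k$,
\[
\Pr[\rr\text{ passes }(a,t)]\ \ge\ \frac34\,y_{a,t}-\frac1{11}\cdot\mathbf 1[k\ge2].
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Lemma~\ref{lem:test}]
By Lemma~\ref{lem:fail}, the vector $\zero$ passes exactly the tests of size at least two. Multiply the inequality of Lemma~\ref{lem:test} by $w_t$ and sum over all tests. By \eqref{eq:layers}, this gives $\E[\Rev(\rr)]\ge\frac34\lpopt-\frac1{11}\Rev(\zero)$. A maximum is at least a weighted average, so
\[
\E[\Rev(\rout)]\ \ge\ \frac{11}{12}\,\E[\Rev(\rr)]+\frac1{12}\,\Rev(\zero)\ \ge\ \frac{11}{16}\,\lpopt\ \ge\ \frac{11}{16}\,\opt ,
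\]
where the last step is Lemma~\ref{lem:relax}.
\end{proof}

\subsection{Bounding the Failure Probability}

We need one case of Maclaurin's inequality \cite[Theorem~52]{HLP}, and include the standard proof.

\begin{lemma}[Maclaurin]\label{lem:mac}
If $k\ge1$ and $x_0,\dots,x_k\ge0$ have mean $\mu$, then $\displaystyle\sum_{j=0}^k\prod_{i\ne j}x_i\le(k+1)\mu^k$.
\end{lemma}

\begin{proof}
Unless all the numbers equal $\mu$, two of them satisfy $u<\mu<v$. With the others fixed, the left side has the form $P\cdot(u+v)+Q\cdot uv$ with $Q\ge0$. Replacing $u,v$ by $\mu,\,u+v-\mu$ keeps their sum and increases their product by $(\mu-u)(v-\mu)$. After at most $k$ such steps, all the numbers equal $\mu$.
\end{proof}

\begin{lemma}[Failure Probability]\label{lem:prob}
For every test $(a,t)$ of size $k$, with $y=y_{a,t}$,
\begin{equation}\label{eq:bound}
\Pr[\rr\text{ fails }(a,t)]\ \le\ (k+1)\Bigl(\frac34\Bigr)^{k} g_k(y),
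\qquad\text{where}\quad g_k(y)=\biggl(\frac{k+\frac13-y}{k+1}\biggr)^{k}.
\end{equation}
\end{lemma}

\begin{proof}
Number the buyers of $\B_{a,t}$ as $1,\dots,k$. A buyer whose reserve is reset is low, because $t>0$. So under $\rr$, buyer $i$ is out with probability $x_i=\frac34o^{a,t}_i$ and low with probability $\lambda_i=\frac14+\frac34\ell^{a,t}_i$. By Lemma~\ref{lem:fail} and independence,
\begin{equation}\label{eq:exact}
\Pr[\rr\text{ fails }(a,t)]=\prod_{i=1}^k x_i+\sum_{j=1}^k\lambda_j\prod_{\substack{1\le i\le k\\ i\ne j}}x_i .
\end{equation}
Put $x_0=\max_j\lambda_j$. Then \eqref{eq:exact} is at most $\sum_{j=0}^k\prod_{0\le i\le k,\ i\ne j}x_i$. Constraint \eqref{eq:key}, for a buyer $j$ attaining the maximum, gives
\[
x_0+x_1+\dots+x_k\ \le\ \frac14+\frac34(k-y)\ =\ \frac34\Bigl(k+\frac13-y\Bigr).
\]
Now apply Lemma~\ref{lem:mac}.
\end{proof}

\subsection{Approximation Factor}

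\begin{proof}[Proof of Lemma~\ref{lem:test}]
For $k=1$, the bound \eqref{eq:bound} equals $1-\frac34y$, as required.

Let $k\ge2$. The factor $(k+1)(3/4)^k$ equals $\frac{27}{16}$ at $k=2$ and does not increase afterwards, since $\frac34\cdot\frac{k+2}{k+1}\le1$. It therefore suffices to show that
\[
\frac{27}{16}\,g_k(y)\ \le\ \frac{12}{11}-\frac34\,y\qquad\text{for } y\in[0,1].
\]
The left side is convex in $y$ and the right side is affine. So we only need the two endpoints, which read $g_k(0)\le\frac{64}{99}$ and $g_k(1)\le\frac{20}{99}$.

At $y=0$, using $\frac{k}{k+1}\ge\frac23$,
\[
g_k(0)=\Bigl(1-\frac{2}{3(k+1)}\Bigr)^k\le \exp\Bigl(-\frac{2k}{3(k+1)}\Bigr)\le e^{-4/9}.
\]
At $y=1$, using $\frac1u+\frac1v\ge\frac4{u+v}$ for $u,v>0$,
\[
-\ln g_k(1)=k\ln\frac{k+1}{k-\frac23}=k\int_0^{1/k}\Bigl(\frac1{1+s}+\frac1{\frac32-s}\Bigr)\,ds\ \ge\ \frac85 .
\]
Finally, $e^{4/9}>1.55>\frac{99}{64}$ and $e^{8/5}>4.95=\frac{99}{20}$. (The exponential series up to degree $3$ and degree $7$, respectively, already exceeds these values.)
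\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}\label{sec:conclusion}

Resetting a random quarter of the reserves reduces the theorem of \cite{DGP} to a classical inequality between means. We end with two remarks that the proof above does not use.

\medskip\noindent\textbf{Derandomization:}
Formula \eqref{eq:exact} holds for any independent reserves, with $x_i$ and $\lambda_i$ the probabilities of being out and low. Together with \eqref{eq:layers}, it gives the expected revenue of $\rr$ in polynomial time, even after some reserves have been fixed. We can thus fix the reserves one at a time, each to a value in $\R$ that maximizes this expectation. This is the method of conditional expectations, and it achieves the factor $11/16$ deterministically.

\medskip\noindent\textbf{The Profile Benchmark:}
The guarantee of \cite{DGP} holds against the value of their LP, and so does ours. A profile for auction $a$ consists of two distinct buyers (possibly dummies who bid zero) and a reserve for each that she clears. Its revenue is that of the auction restricted to these two buyers. Their LP has the same variables $q$ and places total weight at most $1$ on the profiles of each auction, of which at most $q_{b,r}$ is on profiles that give $b$ the reserve $r$. It maximizes the weighted revenue.

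Given a feasible solution, let $y_{a,t}$ be the weight of the profiles of $a$ with revenue at least $t$, and fix $j\in\B_{a,t}$. Each of these profiles contains a buyer of $\B_{a,t}\setminus\{j\}$, or else gives $j$ a reserve in $[t,\beta_{a,j}]$. Hence
\[
y_{a,t}\ \le\ \bigl(1-o^{a,t}_j-\ell^{a,t}_j\bigr)+\sum_{b\in\B_{a,t}\setminus\{j\}}\bigl(1-o^{a,t}_b\bigr),
\]
which is \eqref{eq:key}. The two objective values agree by telescoping, so their LP has value at most $\lpopt$. This is consistent with the tight example of \cite{DGP}, which concerns rounding without the reset.

\end{document}
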